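\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cross}{\operatorname{Cross}}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title[Two-row dimension formulae via translation functors]{Dimension formulae for a two-row nilpotent central character via translation functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrovolska, Nandakumar and Yang expressed the dimensions of the simple $\mathfrak{sl}_{m+2n}$-modules with a nilpotent $p$-character of Jordan type $(m+n,n)$ as products over the arcs of annular crossingless matchings. We give a short algebraic proof of their theorem. The graded Grothendieck group is realized inside a space of square-free polynomials, and all simple classes are obtained from that of one induced module by permuting and rescaling the variables. This determines the simple modules and their dimensions for every $p>m+2n$, using only baby Verma modules and translation functors. Localization theory is needed only to check that the resulting labels are the geometric ones.
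\end{abstract}
\maketitle

\section{Introduction}

In large characteristic, the simple modules over a semisimple Lie algebra with a nilpotent $p$-character are governed by Lusztig's conjectures, proved by Bezrukavnikov and Mirkovi\'c in \cite{bm}. Closed formulae for their dimensions are rare. Jantzen found one for the sub-regular nilpotent in type $A$, \cite{jsub}. Dobrovolska, Nandakumar and Yang, \cite{dny}, extended it to all nilpotents with two Jordan blocks, for $p\gg0$.

Their proof is geometric. Bezrukavnikov-Mirkovi\'c-Rumynin localization, \cite{bmr}, turns a dimension into the Euler characteristic of a Frobenius pullback. The relevant sheaves were constructed by Anno and Nandakumar in \cite{an}. Their Euler characteristics are found by embedding a resolved transverse slice in a variety of Cautis and Kamnitzer, \cite{ck}, and computing tangle invariants in its $K$-theory. When the two Jordan blocks have the same size, Chang, Hu and Topley, \cite{cht}, obtain dimension formulae in a different parametrization, through restricted Yangians and finite $W$-algebras.

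In this paper we compute the dimensions without sheaves or $W$-algebras. The main observation is that, with two Jordan blocks, the baby Verma modules behave like square-free monomials. No combination of these is alternating in three variables. This fact and the exactness of translation functors force certain $3$-cycles to carry simple classes to simple classes (Lemma \ref{moves}). On matchings, such a $3$-cycle slides a cup past a strand. Slides and rotations reach every matching, so only one simple module has to be constructed.

Several ingredients are borrowed. The grading and the use of translation functors are Jantzen's, \cite{jlec,jsub}. The $3$-cycles are an instance of the operators of Vogan, \cite{v}, and of the star operations of Kazhdan and Lusztig, \cite{kl}; for the related combinatorics of two-row affine $W$-graphs see Kim and Pylyavskyy, \cite{kp}. Our starting module is the familiar parabolically induced module of minimal dimension (see Goodwin and Topley, \cite{gt}). The device of rotating a matching off the dotted line comes from \cite{dny}. The product formula of Proposition \ref{classes} is a periodic analogue of that of Lascoux and Sch\"utzenberger, \cite{ls}, and its geometric counterparts are the $K$-theory classes computed in \cite{dny,d}.

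\subsection{Overview of results}
Put $N=m+2n$, and let $\kk$ be an algebraically closed field of characteristic $p>N$. Fix a nilpotent $e\in\mathfrak{sl}_N(\kk)^*$ of Jordan type $(m+n,n)$. By the principal block we mean the category of finite-dimensional modules with $p$-character $e$ and generalized Harish-Chandra character $0$.

\begin{definition}
Mark $m$ unlabelled points on the inner circle of an annulus, and points $1,\dots,N$ in cyclic order on the outer circle. An element of $\Cross(m,n)$ is an isotopy class of systems of disjoint curves, of which $m$ join the inner points to outer points, and the remaining $n$ (the \emph{arcs}) join the other outer points in pairs.
\end{definition}

\begin{definition}
Draw a dotted line from the inner circle to the gap between $N$ and $1$. Record each arc of $\alpha\in\Cross(m,n)$ by its endpoints $(i,j)$, with $i<j$. Let $C_1(\alpha)$ consist of the arcs that are forced to cross the dotted line, and $C_0(\alpha)$ of the others.
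\end{definition}

For $p\gg0$, \cite{an} attaches to each $\alpha$ a simple module $M_\alpha$ in the principal block (see Section \ref{exotic}). The following statement contains the Main Theorem of \cite{dny}. Here $T_{0\to\mu}$ is the translation functor.

\begin{theorem}[Main Theorem]\label{main}
The simple modules in the principal block can be labelled as $L_\alpha$, $\alpha\in\Cross(m,n)$, so that for each integral weight $\mu=(\mu_1,\dots,\mu_N)$ in the closure of the fundamental alcove,
\begin{multline*}
\dim(T_{0\to\mu}L_\alpha)=p^{\binom N2-n}\prod_{(i,j)\in C_0(\alpha)}(\mu_i-\mu_j-i+j)\\
\times\prod_{(i,j)\in C_1(\alpha)}(p-\mu_i+\mu_j+i-j).
\end{multline*}
For $p\gg0$, where $M_\alpha$ is defined, we have $L_\alpha\simeq M_\alpha$.
\end{theorem}

When $\mu$ lies inside the alcove, $T_{0\to\mu}$ is an equivalence, so this lists the dimensions of all simple modules in the block of $\mu$.

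\begin{example}
For $\alpha\in\Cross(1,2)$ with $C_0(\alpha)=\{(1,2)\}$ and $C_1(\alpha)=\{(3,5)\}$, we get $\dim L_\alpha=p^8(p-2)$.
\end{example}

\subsection{Contents}
Section \ref{prelim} states the results that we quote and describes two moves on matchings. Section \ref{groth} shows that the corresponding operators on the Grothendieck group preserve simplicity. Section \ref{dimensions} constructs the first simple module and deduces the Main Theorem.

\section{Preliminaries}\label{prelim}

\subsection{Modular representation theory}\label{modular}
A reference for this subsection is \cite[\S\S 9--11]{jlec}. We work with $G=GL_N$ and $\g=\mathfrak{gl}_N=\mathfrak{sl}_N\oplus\kk$. The second summand acts by scalars on each block, so restriction to $\mathfrak{sl}_N$ changes neither the blocks nor the translation functors. After conjugating $e$, we may assume that $e(E_{i+1,i})=1$ for $i\ne n$, and that $e$ vanishes on all other matrix units. Let $U_e(\g)$ be the reduced enveloping algebra.

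\begin{definition}
The degree of a weight $y\in\Z^N$ is $y_1+\dots+y_n$. This grades every rational $G$-module. In particular $\g=\g_{-1}\oplus\mathfrak l\oplus\g_1$, with $\mathfrak l=\mathfrak{gl}_n\oplus\mathfrak{gl}_{N-n}$. Since $e$ vanishes on $\g_{\pm1}$, the algebra $U_e(\g)$ is graded. For a graded module put $\dim_qM=\sum_kq^k\dim M_k$.
\end{definition}

As for any finite-dimensional $\Z$-graded algebra, forgetting the grading gives a bijection from the simple graded modules, up to shift, to the simple modules (see \cite{gg}).

\begin{definition}
Let $\rho=(-1,-2,\dots,-N)$, and let $\mathfrak b$ be the upper triangular Borel subalgebra. For $y\in\Z^N$, let $Z(y)=U_e(\g)\otimes_{U_0(\mathfrak b)}\kk_{y-\rho}$ be the baby Verma module, with its generator in degree $y_1+\dots+y_n$. Its top graded piece is the baby Verma module $Z_{\mathfrak l}(y)$ of $\mathfrak l$.
\end{definition}

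Put $b=\binom n2+\binom{N-n}2$ and $d=n(N-n)$, so that $b+d=\binom N2$. The PBW theorem gives
\begin{equation}\label{verma}
\dim_qZ(y)=q^{y_1+\dots+y_n}\,p^b\phi^d,\qquad\text{where }\ \phi=\frac{1-q^{-p}}{1-q^{-1}}.
\end{equation}
The restriction of $e$ to $\mathfrak l$ is regular nilpotent, so the following classical result of Friedlander and Parshall applies (\cite{fp}; see also \cite[\S 10]{jlec}).

\begin{proposition}\label{regular}
The modules $Z_{\mathfrak l}(y)$ are simple, and every simple $U_e(\mathfrak l)$-module is one of them. We have $Z_{\mathfrak l}(y)\simeq Z_{\mathfrak l}(y')$ if and only if $y'\in(S_n\times S_{N-n})y+p\Z^N$.
\end{proposition}

The Harish-Chandra center $(U\g)^G$ splits the finite-dimensional $U_e(\g)$-modules, graded or not, into blocks. A module generated by a highest weight vector of weight $y-\rho$ lies in what we call the block of $y$. The blocks of $y$ and $y'$ coincide if and only if $y'\in S_Ny+p\Z^N$. In the shifted coordinates $x=\mu+\rho$, the closed fundamental alcove is
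$$\overline A=\{x\in\Z^N\mid x_1\ge\dots\ge x_N\ge x_1-p\}.$$

\begin{definition}
For $x,y\in\overline A$, let $V$ be the simple $G$-module with extremal weight $y-x$. The translation functor $T_x^y$ tensors a module in the block of $x$ with $V$, and projects to the block of $y$. It is exact and respects gradings. Thus $T_{0\to\mu}=T_\rho^{\mu+\rho}$.
\end{definition}

Let $W_p$ be the group generated by $S_N$ and the translations by $p$ times the roots, and let $W_x\subset W_p$ be the stabilizer of $x$. The next formula is standard, and we recall why it holds.

\begin{proposition}\label{translate}
For $x,y\in\overline A$ and $w\in S_N$, we have in the graded Grothendieck group
$$[T_x^yZ(wx)]=\sum_{y'\in W_xy}[Z(wy')].$$
\end{proposition}

\begin{proof}
By the tensor identity, $V\otimes Z(wx)$ is filtered by the modules $Z(w(x+\nu))$, where $\nu$ runs over the weights of $V$. As $x+\nu$ and $y$ have the same coordinate sum, such a term lies in the block of $y$ exactly when $x+\nu\in W_py$. By \cite[Lemma II.7.7]{jbook}, this forces $x+\nu\in W_xy$. Conversely, for $y'\in W_xy$ the weight $y'-x$ is a permutation of $y-x$, so it occurs once in $V$.
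\end{proof}

\begin{definition}\label{functors}
For $1\le i<N$, the wall-crossing functor is $\Theta_i=T_x^\rho T_\rho^x$, where $x=\rho+\epsilon_{i+1}$. Note that $W_x$ is generated by the transposition $s_i=(i\ \,i+1)$. Put also $R^\pm=T_\rho^{\rho^\pm}$, where
$$\rho^+=(\rho_N+p,\rho_1,\dots,\rho_{N-1}),\qquad\rho^-=(\rho_2,\dots,\rho_N,\rho_1-p).$$
All of these are exact endofunctors of the principal block.
\end{definition}

\subsection{Crossingless matchings}
Unrolling the annulus, we list the arcs of $\alpha$ as
$$\widetilde C(\alpha)=C_0(\alpha)\cup\{(j,i+N)\mid(i,j)\in C_1(\alpha)\}.$$
This set determines $\alpha$. The first entries of its elements are the \emph{left ends} of $\alpha$.

\begin{definition}
As in \cite{dny}, call $\alpha$ \emph{good} if $C_1(\alpha)$ is empty. Let $\alpha_0$ be the good matching with arcs $(1,2),(3,4),\dots,(2n-1,2n)$. For a good $\beta\in\Cross(m,n-1)$ and $1\le i<N$, let $g^i\beta$ be the good matching obtained by inserting two new points in positions $i,i+1$ and joining them by a cup. A \emph{slide} replaces $g^i\beta$ by $g^j\beta$, where $|i-j|=1$. The \emph{rotation} $\alpha\mapsto r\alpha$ lowers all labels by $1$ modulo $N$.
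\end{definition}

\begin{lemma}\label{connected}
The set $\Cross(m,n)$ has $\binom Nn$ elements, and each is obtained from $\alpha_0$ by slides followed by rotations.
\end{lemma}

\begin{proof}
Each $n$-element set $I$ of outer points is the set of left ends of exactly one matching. Indeed, if $n>0$, some point of $I$ is cyclically followed by a point outside $I$. These two must be joined by a cup; delete them and use induction.

In any matching, some gap of the outer circle can be joined to the inner circle without meeting an arc, so some rotation of it is good. Suppose that a good matching begins with the cups $(1,2),\dots,(2k-1,2k)$, where $0\le k<n$. An innermost arc among the others is a cup, which we can slide left to $(2k+1,2k+2)$. Repeating this leads to $\alpha_0$, and all the moves are reversible.
\end{proof}

\subsection{Exotic sheaves and the modules $M_\alpha$}\label{exotic}
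This subsection is used only in Lemma \ref{labels}. Let $p\gg0$, and let $\mathcal C_{m,n}$ be the derived category of coherent sheaves on the resolved transverse slice at $e$, supported on the Springer fiber. Localization, normalized as in \cite{dny}, identifies its Grothendieck group with the ungraded Grothendieck group $\overline K$ of the principal block.

In \cite{an}, each framed affine tangle $\gamma$ is assigned a functor $\Psi(\gamma)$ between such categories, compatibly with isotopy and composition. A twist of the framing acts by the shift $[\pm1]$. A matching $\alpha$ is a tangle, and $M_\alpha$ is by definition the simple module corresponding to $\Psi(\alpha)(\kk)$, where $\kk\in\mathcal C_{m,0}\simeq D^b(\mathrm{Vect})$.

On affine braids, $\Psi$ is the action of Bezrukavnikov and Riche (see \cite[\S 5]{an}). By \cite[\S 2]{br}, localization carries that action to the one of \cite[\S 2]{bmr2}. There, one of the two crossings of the strands $i,i+1$ acts by the cone of $\mathrm{id}\to\Theta_i$, and the elements of length zero act by translation functors. The rotation is the element of length zero that moves each wall $i+1$ to the wall $i$, and its translation functor is $R^+$. We need only the resulting statement about $\overline K$.

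\begin{proposition}[\cite{an,bmr2,br}]\label{braid}
The two crossings of the strands $i,i+1$ act on $\overline K$ by $([\Theta_i]-1)^{\pm1}$, and the rotation acts by $[R^+]$.
\end{proposition}

\subsection{The $\mathfrak{sl}_2$ example}
Let $m=0$ and $n=1$. There are two simple modules $L$ and $L'$, of dimensions $1$ and $p-1$. With suitable gradings, the two baby Verma modules have classes $z_1=[L]+[L']$ and $z_2=[L']+q^{-p}[L]$. Thanks to the grading, these equations can be solved:
$$[L]=\frac{z_1-z_2}{1-q^{-p}},\qquad[L']=\frac{z_2-q^{-p}z_1}{1-q^{-p}}.$$
In general, the class of a simple module will have one such factor for each arc.

\section{The graded Grothendieck group}\label{groth}

\subsection{Baby Verma modules as monomials}

\begin{definition}
Let $K$ be the Grothendieck group of graded modules in the principal block, with $q$ acting by the shift of grading. An element of $K$ is \emph{effective} if it is the class of a module, and \emph{simple} if it is the class of a simple module. The simple classes form a $\Z$-basis of $K$.
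\end{definition}

\begin{definition}
For $x\in\overline A$ and an $n$-element set $I\subset\{1,\dots,N\}$, let $Z_I(x)=Z(wx)$, where $w\in S_N$ moves the coordinates indexed by $I$ to the first $n$ places. Since $Z(y)$ is induced from the $(\mathfrak l\oplus\g_1)$-module $Z_{\mathfrak l}(y)$, Proposition \ref{regular} shows that the choice of $w$ does not matter.
\end{definition}

\begin{lemma}\label{basis}
The principal block has $\binom Nn$ simple modules, and the top graded piece of each has dimension $p^b$. The classes $[Z_I(\rho)]$ form a basis of $K\otimes_{\Z[q^{\pm1}]}\Q(q)$.
\end{lemma}

\begin{proof}
The top piece of $Z(y)$ is simple over $\mathfrak l$ and generates $Z(y)$, so every proper graded submodule lies in lower degrees. Hence $Z(y)$ has a unique simple graded quotient, with the same top piece. Conversely, the top piece of any simple graded module is killed by $\g_1$ and contains some $Z_{\mathfrak l}(y)$, so the module is a shift of such a quotient.

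The coordinates of $\rho$ are distinct modulo $p$. By Proposition \ref{regular}, the quotients of the $Z_I(\rho)$ therefore list the simple modules of the block without repetition. Shift all these modules to have top degree $0$. The matrix expressing baby Verma modules in terms of simple ones then has entries in $\Z[q^{-1}]$, and is the identity modulo $q^{-1}$. So its determinant is nonzero.
\end{proof}

From now on we identify
$$[Z_I(\rho)]=\prod_{i\in I}z_i.$$
This embeds $K$ in the $\Q(q)$-span of the square-free monomials of degree $n$ in $z_1,\dots,z_N$. The group $S_N$ acts on this span by permuting the variables. Define $z_i$ for all $i\in\Z$ by $z_{i+N}=q^{-p}z_i$, and let $r$ act by the substitution $z_i\mapsto z_{i-1}$.

\begin{lemma}\label{operators}
The functors $\Theta_i$ and $R^\pm$ act on $K$ by $1+s_i$ and $r^{\pm1}$. If $M$ has class $f$ and $x\in\overline A$, then
\begin{equation}\label{evaluate}
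\dim_q(T_\rho^xM)=p^b\phi^d\,f(q^{x_1},\dots,q^{x_N}).
\end{equation}
\end{lemma}

\begin{proof}
By linearity it suffices to treat $M=Z_I(\rho)$. Proposition \ref{translate} gives
$$[\Theta_iZ_I(\rho)]=[Z_I(\rho)]+[Z_{s_iI}(\rho)],\qquad[T_\rho^xZ_I(\rho)]=[Z_I(x)].$$
The first equality is the claim about $\Theta_i$. The second, with \eqref{verma}, gives \eqref{evaluate}. Finally, $Z_I(\rho^+)$ is $Z_{I-1}(\rho)$, with indices read modulo $N$, and with the grading raised by $p$ if $1\in I$. Its class is therefore $\prod_{i\in I}z_{i-1}$. In the same way $[Z_I(\rho^-)]=\prod_{i\in I}z_{i+1}$.
\end{proof}

\subsection{Operators that preserve simplicity}
By Lemma \ref{operators}, the operators $s_i$ preserve $K$, while $1+s_i$ and $r^{\pm1}$ preserve effective classes. The next lemma uses nothing else about modules.

\begin{lemma}\label{moves}
Let $f\in K$ be simple.
\begin{enumerate}
\item The class $rf$ is simple.
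\item If $s_if=-f$ and $|i-j|=1$, then $s_is_jf$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $r$ is an automorphism of the monoid of effective classes, so it permutes the indecomposable elements. This proves (1).

For (2), the group $\langle s_i,s_j\rangle\simeq S_3$ permutes three variables, and in a square-free monomial two of them have the same exponent. So the antisymmetrizer $(1-s_j+s_is_j)(1-s_i)$ vanishes on $K$. Put $f'=s_is_jf$. Applying the antisymmetrizer to $f$ gives $f'=s_jf-f$, and hence
$$(1+s_j)f'=0,\qquad(1+s_i)(1+s_j)f=2f'+f.$$
By the second equality, $2f'+f$ is effective. So the coefficients of $f'$ in the basis of simple classes are integers that are at least $-\frac12$. Thus $f'$ is effective, and it is clearly nonzero.

Write $f'=f_1+\dots+f_k$ with each $f_a$ simple. The effective classes $(1+s_j)f_a$ sum to zero, so $s_jf_a=-f_a$ for all $a$. The previous paragraph, with $i$ and $j$ exchanged, now shows that each $s_js_if_a$ is effective and nonzero. Their sum is the simple class $f$, so $k=1$.
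\end{proof}

\section{Dimension formulae}\label{dimensions}

\begin{definition}
For $\alpha\in\Cross(m,n)$, put
$$P_\alpha=\prod_{(i,j)\in\widetilde C(\alpha)}\frac{z_i-z_j}{1-q^{-p}}.$$
\end{definition}

A polynomial killed by $1+s_i$ is divisible by $z_i-z_{i+1}$. Since elements of $K$ have degree $n$, for a graded module $M$ in the principal block we get
\begin{equation}\label{rigid}
\Theta_1M=\Theta_3M=\dots=\Theta_{2n-1}M=0\quad\Longrightarrow\quad[M]\in\Q(q)P_{\alpha_0}.
\end{equation}

\begin{lemma}\label{base}
The polynomial $P_{\alpha_0}$ is a simple class.
\end{lemma}

\begin{proof}
Set $\col(i)=i$ for $i\le n$ and $\col(i)=i-n$ for $i>n$. Let $\mathfrak p$ be the parabolic subalgebra spanned by the $E_{ij}$ with $\col(i)\le\col(j)$. Then $e$ vanishes on $\mathfrak p$, and we can induce the trivial module, placed in degree $0$:
$$Y=U_e(\g)\otimes_{U_0(\mathfrak p)}\kk.$$
Among the matrix units outside $\mathfrak p$, there are $b$ of degree $0$ and $d-n$ of degree $\pm1$. So for some $a\in\Z$,
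\begin{equation}\label{induced}
\dim_qY=q^ap^b\phi^{d-n}.
\end{equation}

We first find the class of $Y$. Reorder the basis of $\kk^N$ by the value of $\col$. Then $\mathfrak p$ becomes block upper triangular, with $n$ diagonal blocks of size $2$ followed by $m$ of size $1$. Conjugation fixes $(U\g)^G$, so central characters can be read from highest weights in the new basis. In particular $Y$ is in the principal block. By the tensor identity, $\kk^N\otimes Y$ is filtered by the modules induced from the $\mathfrak p$-composition factors of $\kk^N$. These have highest weights $\epsilon_j$ with $j\notin\{2,4,\dots,2n\}$.

The blocks of $\rho+\epsilon_1,\dots,\rho+\epsilon_N$ are distinct, because $\rho_j$ is the only coordinate of $\rho$ whose residue modulo $p$ is missing from $\rho+\epsilon_j$. So $\kk^N\otimes Y$ has no component in the block of $\rho+\epsilon_{2k}$ for $1\le k\le n$, and $\Theta_{2k-1}Y=0$. By \eqref{rigid}, $[Y]$ is a multiple of $P_{\alpha_0}$. The value of $P_{\alpha_0}$ at $z_i=q^{-i}$ is $q^{-n^2}\phi^{-n}$. Comparing \eqref{evaluate} at $x=\rho$ with \eqref{induced}, we obtain $[Y]=q^{a+n^2}P_{\alpha_0}$.

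It remains to show that $Y$ is simple. This is immediate from Premet's theorem, \cite{pr}, but here is a direct argument. By exactness, \eqref{rigid} applies to all graded composition factors of $Y$. Hence they are all shifts of one of them, say $L$, and $[Y]=u(q)[L]$ with $u\in\Z_{\ge0}[q^{\pm1}]$. The element $E_{11}+\dots+E_{nn}$ acts on $Y_k$ by the scalar $k$, so only shifts by multiples of $p$ occur. Therefore $u(\zeta)=u(1)>0$ for every complex $\zeta$ with $\zeta^p=1$. On the other hand,
$$u(q)\dim_qL=q^ap^b\phi^{d-n},$$
so every nonzero root of $u$ is a $p$-th root of unity. Thus $u$ has no nonzero roots, and consists of a single term. Its coefficient is $1$, since the top coefficient of $\dim_qL$ is $p^b$ by Lemma \ref{basis}.
\end{proof}

\begin{proposition}\label{classes}
Each $P_\alpha$ is the class of a simple graded module $L_\alpha$. Forgetting the gradings, the $L_\alpha$ are the simple modules of the principal block, each listed once.
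\end{proposition}

\begin{proof}
The polynomial $P_{g^i\beta}$ is $z_i-z_{i+1}$ times a polynomial in the other variables, and $s_is_{i+1}$ is the substitution $z_i\mapsto z_{i+1}\mapsto z_{i+2}\mapsto z_i$. So for $|i-j|=1$,
\begin{equation}\label{slide}
s_iP_{g^i\beta}=-P_{g^i\beta},\qquad s_is_jP_{g^i\beta}=P_{g^j\beta}.
\end{equation}
Also, since $z_0-z_k=q^p(z_N-z_{k+N})$,
\begin{equation}\label{rotate}
rP_\alpha=P_{r\alpha}\quad\text{or}\quad rP_\alpha=q^pP_{r\alpha}.
\end{equation}
By Lemma \ref{moves}, slides and rotations thus preserve the simplicity of $P_\alpha$. Lemmas \ref{connected} and \ref{base} now show that every $P_\alpha$ is simple. The linear factors of $P_\alpha$ determine $\alpha$, so no two of the $L_\alpha$ are shifts of one another. There are $\binom Nn$ of them, so by Lemma \ref{basis} the list is complete.
\end{proof}

\begin{lemma}\label{labels}
For $p\gg0$ we have $L_\alpha\simeq M_\alpha$.
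\end{lemma}

\begin{proof}
The operators $s_i$ and $r$ descend to $\overline K=K/(q-1)K$. By Proposition \ref{braid} and Lemma \ref{operators}, both crossings of the strands $i,i+1$ act there by $s_i$, and the rotation acts by $r$.

Crossing the two ends of a cup only twists its framing, so $s_i[M_{\alpha_0}]=-[M_{\alpha_0}]$ for $i=1,3,\dots,2n-1$. Hence the corresponding $\Theta_i$ kill $M_{\alpha_0}$. This module is some $L_\gamma$, and \eqref{rigid} forces $\gamma=\alpha_0$.

A slide is isotopic to pulling the neighbouring strand over the cup, by a crossing at $j$ followed by one at $i$. So $[M_{g^j\beta}]=s_is_j[M_{g^i\beta}]$. Likewise $[M_{r\alpha}]=r[M_\alpha]$. By \eqref{slide} and \eqref{rotate}, the classes $[L_\alpha]\in\overline K$ obey the same two rules, and Lemma \ref{connected} finishes the proof.
\end{proof}

\subsection{Proof of the Main Theorem}
By Proposition \ref{classes} and Lemma \ref{labels}, only the dimension of $T_{0\to\mu}L_\alpha$ remains to be found. Put $x=\mu+\rho$, so that $x_i=\mu_i-i$, and set $x_{i+N}=x_i-p$. By \eqref{evaluate},
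$$\dim_q(T_{0\to\mu}L_\alpha)=p^b\phi^d\prod_{(i,j)\in\widetilde C(\alpha)}\frac{q^{x_i}-q^{x_j}}{1-q^{-p}}.$$
Let $q\to1$. Then $\phi\to p$, and since $b+d=\binom N2$ we get
$$\dim(T_{0\to\mu}L_\alpha)=p^{\binom N2-n}\prod_{(i,j)\in\widetilde C(\alpha)}(x_i-x_j).$$
An arc $(i,j)\in C_0(\alpha)$ contributes $x_i-x_j=\mu_i-\mu_j-i+j$. An arc $(i,j)\in C_1(\alpha)$ contributes $x_j-x_{i+N}=p-\mu_i+\mu_j+i-j$. This is the formula of Theorem \ref{main}. \qed

\subsection{The sub-regular case}
For $n=1$ the simple classes are, up to shift, $(z_i-z_{i+1})/(1-q^{-p})$ for $1\le i\le N$. Their sum telescopes to $z_1$, so a baby Verma module contains each simple module once. The dimensions $p^{\binom N2-1}(x_i-x_{i+1})$ are those found by Jantzen in \cite{jsub}.

\begin{thebibliography}{99}
\bibitem{an} R. Anno and V. Nandakumar, \emph{Exotic $t$-structures for two-block Springer fibres}, arXiv:1602.00768.
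\bibitem{bm} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013), 835--919.
\bibitem{bmr} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.
\bibitem{bmr2} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Singular localization and intertwining functors for reductive Lie algebras in prime characteristic}, Nagoya Math. J. 184 (2006), 1--55.
\bibitem{br} R. Bezrukavnikov and S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 535--599.
\bibitem{ck} S. Cautis and J. Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I: the $\mathfrak{sl}(2)$-case}, Duke Math. J. 142 (2008), 511--588.
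\bibitem{cht} H. Chang, J. Hu and L. Topley, \emph{Modular representations of the Yangian $Y_2$}, arXiv:2403.18727.
\bibitem{d} G. Dobrovolska, \emph{Crossingless sheaves and their classes in equivariant $K$-theory}, arXiv:2212.13450.
\bibitem{dny} G. Dobrovolska, V. Nandakumar and D. Yang, \emph{Modular representations in type $A$ with a two-row nilpotent central character}, arXiv:1710.08754.
\bibitem{fp} E. Friedlander and B. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988), 1055--1093.
\bibitem{gt} S. Goodwin and L. Topley, \emph{Minimal-dimensional representations of reduced enveloping algebras for $\mathfrak{gl}_n$}, Compos. Math. 155 (2019), 1594--1617.
\bibitem{gg} R. Gordon and E. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.
\bibitem{jlec} J. C. Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in: Representation Theories and Algebraic Geometry (Montreal, 1997), Kluwer, 1998, 185--235.
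\bibitem{jsub} J. C. Jantzen, \emph{Subregular nilpotent representations of $\mathfrak{sl}_n$ and $\mathfrak{so}_{2n+1}$}, Math. Proc. Cambridge Philos. Soc. 126 (1999), 223--257.
\bibitem{jbook} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{kl} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem{kp} D. Kim and P. Pylyavskyy, \emph{Two-row $W$-graphs in affine type $A$}, arXiv:1908.04707.
\bibitem{ls} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque 87--88 (1981), 249--266.
\bibitem{pr} A. Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac-Weisfeiler conjecture}, Invent. Math. 121 (1995), 79--117.
\bibitem{v} D. Vogan, \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. 242 (1979), 209--224.
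\end{thebibliography}

\end{document}
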